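\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title[The modular Zaremba problem in characteristic two]
{The modular form of Zaremba's conjecture in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{function field, continued fraction, Zaremba's conjecture,
Cartier operator, bilinear Kloosterman sum}
\subjclass[2020]{11J70, 11T23, 11T55}

\begin{document}

\begin{abstract}
The modular form of Zaremba's conjecture asks for a small multiple of a given
modulus that is the denominator of a continued fraction with small partial
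quotients. We solve this problem, with the optimal exponent and the optimal
bound on the partial quotients, for polynomials over every finite field of
characteristic two: each polynomial of degree $n$ has a multiple of degree
$n+O(n/(\log n)^{1/4})$ that is the denominator of a continued fraction whose
partial quotients are all linear. Over $\F_2$ the error term cannot be replaced
by $o(n/\log n)$. The proof combines a local criterion for such denominators
with bounds for very short bilinear Kloosterman sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continued fractions with small partial quotients and a prescribed denominator
have received a great deal of attention. Zaremba conjectured that every
positive integer is the denominator of a reduced fraction with partial
quotients at most $5$. With $50$ in place of $5$, Bourgain and Kontorovich
\cite{BouKon} proved this for almost all integers. Recent preprints of Shkredov
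\cite{Shk26} and Zhang \cite{Zha} present a proof for all integers, with a
large absolute constant.

In the \emph{modular form} of the problem, the denominator is only required to
be a multiple of a given modulus $p$, and one wants it to be as small as
possible. The first result is due to Hensley \cite{Hen}. For prime $p$,
Moshchevitin and Shkredov \cite{MosShk} found a denominator of size $O(p^C)$,
for some absolute $C$, with partial quotients at most $2$. Shkredov
\cite{Shk20} obtained $O(p^{1+\varepsilon})$, with a bound on the partial
quotients that depends on $\varepsilon$. Thus the optimal exponent has only
been approached by allowing large partial quotients.

This paper concerns the same question for $\F_q[T]$. Call a polynomial a
\emph{linear continuant} if it is the denominator of a reduced fraction
\[
 [a_0;a_1,\dots,a_N],\qquad \deg a_1=\dots=\deg a_N=1 .
\]
These are also known as polynomials of positive orthogonal multiplicity. Put
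\[
 \Delta(F)=\min\{\deg H:\ H\ne0,\ FH\text{ is a linear continuant}\},
\]
and let $\Delta_q(n)$ be the maximum of $\Delta(F)$ over $F\in\F_q[T]$ of
degree $n$. The polynomial version of Zaremba's conjecture predicts that
$\Delta_q(n)=0$ when $q\ne2$; see \cite{Bla, Mal}. This fails over $\F_2$, where
$T^2+T$ is not a linear continuant. The modular form with the optimal exponent
is the statement
\begin{equation}\label{eq:goal}
 \Delta_q(n)=o(n)\qquad(n\to\infty).
\end{equation}

Blackburn \cite{Bla} proved that $\Delta_q(n)=0$ when $q$ is large in terms of
$n$, and Friesen \cite{Fri} extended the range to $n\le q/2$. For fixed $q$,
Niederreiter \cite{Nie} obtained fractions with a prescribed denominator and
partial quotients of degree $O(\log n)$. Mesirov and Sweet \cite{MesSwe},
building on Baum and Sweet \cite{BauSwe}, showed that every \emph{irreducible}
polynomial over $\F_2$ is a linear continuant. For further work in
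characteristic two see \cite{CatMuz, Lau, NG}. As far as we know,
\eqref{eq:goal} has not been established for any $q$.

We prove \eqref{eq:goal} for all even $q$, uniformly in $q$. This includes
$q=2$, where the only permitted partial quotients are $T$ and $T+1$. We do not
prove the full conjecture $\Delta_q(n)=0$, and we obtain nothing for odd $q$.

The argument has two parts. First, we show that $\Phi$ is a linear continuant
if it satisfies one binary condition at each prime factor of $T(T+1)\Phi$. The
differential equation behind this is a form of the relation of Baum and Sweet
\cite{BauSwe}, and solving it by linear algebra over $\F_2$ is the idea of
Mesirov and Sweet \cite{MesSwe}. The use of a differential equation to limit
rational approximation goes back to Kolchin \cite{Kol}.

Second, we satisfy all of these conditions with $\Phi=Fh_1h_2h_3$, where the
$h_i$ are primes of degree $o(n)$. The conditions at the prime factors of $F$
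lead to short bilinear Kloosterman sums, which we estimate by the method of
Karatsuba \cite{Kar}, as developed by Bourgain and Garaev \cite{BouGar} and, in
function fields, by Bagshaw \cite{Bag}. The difficulty is that each $h_i$
brings a new condition, whose modulus is itself a variable of summation. With
three primes, the residue theorem lets us arrange that only one of these moduli
occurs in any given exponential sum. We then fix that prime and obtain
cancellation from the other two.

\section{Notation}

\subsection{General notation}
The main symbols are collected in Appendix~\ref{app:notation}. From now on $q$
is a power of $2$ and $\Tr:\F_q\to\F_2$ is the absolute trace. We write
\[
 A=\F_q[T],\qquad K=\F_q(T),\qquad M=T^2+T,
\]
and $|a/b|=q^{\deg a-\deg b}$ for $a/b\in K^*$, with $|0|=0$. A \emph{prime} is
a monic irreducible polynomial, and the letter $P$ always denotes one. The
number of distinct primes dividing $F$ is $\omega(F)$. A dash denotes
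differentiation with respect to $T$, and $\ov x$ is an inverse of $x$ to a
modulus given by the context.

The average over a finite set $S$ is written $\E_{x\in S}$. All implied
constants are absolute; in particular they do not depend on $q$.

\subsection{Continued fractions}
Each $\alpha\in K$ has a unique expansion $[a_0;a_1,\dots,a_N]$ with $a_i\in A$
and $\deg a_i\ge1$ for $i\ge1$. The convergent
$\beta_i=[a_0;a_1,\dots,a_i]$ has reduced denominator $Q_i$, where
\begin{equation}\label{eq:rec}
 Q_{-1}=0,\qquad Q_0=1,\qquad Q_i=a_iQ_{i-1}+Q_{i-2}.
\end{equation}
Denominators are only defined up to $\F_q^*$. For $0\le i<N$ we have
\begin{equation}\label{eq:approx}
 |\alpha-\beta_i|=|a_{i+1}|^{-1}|Q_i|^{-2};
\end{equation}
see, for example, \cite[Chapter 1]{Mal}.

\subsection{Residues and additive characters}
For $f\in K$, let $[f]_{-1}$ be the coefficient of $T^{-1}$ in the expansion of
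$f$ in powers of $1/T$, and put
\[
 e(f)=(-1)^{\Tr[f]_{-1}} .
\]
The additive characters of $A/DA$ are the maps $u\mapsto e(au/D)$.

Let $f_P$ be the $P$-part of the partial fraction expansion of $f$. Thus
$|f_P|<1$, the denominator of $f_P$ is a power of $P$, and $f-f_P$ has no pole
at $P$. We define
\[
 \tau_P(f)=\Tr[f_P]_{-1}\in\F_2,\qquad
 \epsilon_P=\begin{cases}1,&P\mid M,\\ 0,&P\nmid M.\end{cases}
\]
The map $\tau_P$ is additive and vanishes on functions with no pole at $P$.
Since $f-\sum_Pf_P\in A$, we have the residue theorem
\begin{equation}\label{eq:residue}
 \sum_P\tau_P(f)=0\qquad\text{if }|f|\le q^{-2}.
\end{equation}
For $u\in A$ we have $(uf)_P-uf_P\in A$, and so
\begin{equation}\label{eq:char}
 (-1)^{\tau_P(uf)}=e(uf_P).
\end{equation}
Finally, if $Df\in A$, $P\mid D$ and $h\ov h\equiv1\pmod D$, then
$f/h-\ov hf$ has no pole at $P$, and so
\begin{equation}\label{eq:inverse}
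 \tau_P(f/h)=\tau_P(\ov hf).
\end{equation}

\section{Main results}

\subsection{Multiples that are linear continuants}
Our principal result is the following.

\begin{thm}\label{thm:main}
Let $q$ be even and let $F\in\F_q[T]$ have degree $n\ge2$. There are primes
$h_1,h_2,h_3$ with
\begin{equation}\label{eq:main}
 \deg(h_1h_2h_3)\ll n^{3/4}\Bigl(1+\frac{\omega(F)}{\log q}\Bigr)^{1/4}
\end{equation}
such that $Fh_1h_2h_3$ is a linear continuant. In particular,
\[
 \Delta_q(n)\ll\frac{n}{(\log n)^{1/4}} .
\]
\end{thm}

In terms of absolute values, the multiple has size $|F|^{1+o(1)}$, and the
exponent $1$ is clearly best possible. In contrast with \cite{MosShk, Shk20},
the modulus is arbitrary, and the exponent and the partial quotients are
optimal at the same time.

Over $\F_2$ the error term is also correct up to a power of $\log n$.

\begin{thm}\label{thm:lower}
For all sufficiently large $n$,
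\[
 \Delta_2(n)\ge\frac{n}{5\log_2n}.
\]
\end{thm}

Theorem~\ref{thm:main} can be restated in terms of matrices. Recall that a
tridiagonal matrix is \emph{unreduced} if all entries next to its diagonal are
non-zero.

\begin{cor}\label{cor:matrix}
Let $q$ be even and let $F\in\F_q[T]$ be monic of degree $n\ge2$. There is an
unreduced tridiagonal matrix over $\F_q$, of order $n+O(n/(\log n)^{1/4})$,
whose restriction to some invariant subspace is similar to the companion matrix
of $F$.
\end{cor}

For $q=2$ these are the transition matrices of the $90/150$ cellular automata
studied in \cite{CatMuz}. Hence every binary linear feedback shift register of
length $n$ can be simulated by such an automaton with $n+o(n)$ cells. By
Theorem~\ref{thm:lower}, $\gg n/\log n$ additional cells are sometimes
necessary.

\subsection{A local criterion}
The algebraic input to Theorem~\ref{thm:main} is as follows.

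\begin{thm}\label{thm:criterion}
Let $\Phi\in A$ be non-constant, and suppose that
\begin{equation}\label{eq:criterion}
 \tau_P\Bigl(\frac1{M\Phi}\Bigr)=\epsilon_P\qquad\text{for all }P\mid M\Phi .
\end{equation}
Then $\Phi$ is a linear continuant. If $q=2$, the converse also holds.
\end{thm}

Suppose that $q=2$ and that $\Phi$ is irreducible of degree at least $2$. The
conditions at $T$ and $T+1$ are then automatic, and the one at $\Phi$ follows
from \eqref{eq:residue}. We thus recover the theorem of \cite{MesSwe}. Local
conditions at the prime factors of $\Phi$ also appear, for $q=2$, in \cite{NG},
and we make no claim of novelty for that case of the criterion.

\subsection{Bilinear Kloosterman sums}
The analytic input is a bound of the type found in \cite{Bag, BouGar, Kar}.
Since our variables have degree $o(n)$, we need moments of unbounded order, and
so we keep all constants explicit.

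\begin{thm}\label{thm:bilinear}
Let $D\in A$ have degree $r\ge1$, and let $\gcd(a,D)=1$. For $i=1,2$, let
$\cP_i$ be a set of at least $q^{\ell_i}/(2\ell_i)$ primes of degree $\ell_i$,
none of which divides $D$. Put $k_i=\lceil r/(2\ell_i)\rceil$, and let
$\delta_i$ be the distance from $r/2$ to the nearest multiple of $\ell_i$. Then
\[
 \Bigl|\E_{x\in\cP_1}\E_{y\in\cP_2}e\Bigl(\frac{a\,\ov{xy}}D\Bigr)\Bigr|^{2k_1k_2}
 \le(4k_1\ell_1)^{k_1}(4k_2\ell_2)^{k_2}\,q^{2-\delta_1-\delta_2}.
\]
\end{thm}

This is trivial when $r/2$ is close to multiples of both $\ell_1$ and $\ell_2$.
We shall choose the degrees so that this does not happen for any modulus to
which we apply it.

\section{Preliminaries}

\subsection{The Cartier operator}
In characteristic two, the derivative of a polynomial contains only even powers
of $T$, and is therefore a square in $A$. Since $(a/b)'=(ab)'/b^2$, we may
define an additive map $\cC:K\to K$ by
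\[
 (\cC f)^2=f' .
\]
This is the Cartier operator. The next two lemmas are standard, and we include
their short proofs.

\begin{lem}\label{lem:tau}
Let $f\in K$. Then $\tau_P(\cC f)=\tau_P(f)$. If $f$ has a pole at $P$, then the
additive map $u\mapsto\tau_P(uf)$ does not vanish identically on $A$.
\end{lem}

\begin{proof}
The function $\cC(f-f_P)$ has no pole at $P$. The function $\cC(f_P)$ has
absolute value less than $1$, and its denominator is a power of $P$. Hence
$(\cC f)_P=\cC(f_P)$. Comparing coefficients of $T^{-2}$ in
$(\cC f_P)^2=f_P'$ gives $[\cC f_P]_{-1}^2=[f_P]_{-1}$, and taking traces proves
the first claim.

For the second, take $c\in\F_q$ with $\Tr c=1$, and choose $u\in A$ such that
$(uf)_P=cT^{\deg P-1}/P$.
\end{proof}

\begin{lem}\label{lem:solve}
Let $W\in A$ be non-zero. Suppose that $\xi\in K$ satisfies $|\xi|<1$,
$W\xi\in A$ and $\tau_P(\xi)=0$ for all $P\mid W$. Then there is $\eta\in K$
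with $W\eta\in A$ and
\[
 \cC\eta+\eta=\xi .
\]
\end{lem}

\begin{proof}
By partial fractions we may assume that $W=P^v$ with $v\ge1$. The map
$\eta\mapsto\cC\eta+\eta$ is an endomorphism of the finite group
\[
 V=\{a/P^v:\ \deg a<v\deg P\}.
\]
Let $\eta\ne0$ lie in its kernel, so that $\eta'=\eta^2$. If $\eta$ has a pole
of order $j\ge1$ at $P$, then $2j\le j+1$. Hence $\eta=a/P$ with $a\ne0$ and
$\deg a<\deg P$. Now $a'P+aP'=a^2$ gives $a\equiv P'\pmod P$, so $a=P'$.

Thus the kernel has at most two elements, and the image has index at most two
in $V$. By Lemma~\ref{lem:tau} the image lies in the kernel of $\tau_P$, which
has index exactly two. So these two subgroups are equal.
\end{proof}

\subsection{Sums over primes and units}

\begin{lem}\label{lem:primes}
Let $\ell\ge1$. There are at least $(q^\ell-2q^{\ell/2})/\ell$ primes of degree
$\ell$. If $\chi$ is a non-principal Dirichlet character to a modulus of degree
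$r$, then
\[
 \Bigl|\sum_{\deg P=\ell}\chi(P)\Bigr|\le\frac{(r+2)q^{\ell/2}}{\ell}.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the von Mangoldt function, and sum over monic $f$ of degree
$\ell$. We have $\sum\Lambda(f)=q^\ell$. The $L$-function of $\chi$ is a
polynomial of degree less than $r$, whose inverse roots have absolute value at
most $q^{1/2}$ by Weil's theorem; see \cite[Chapter 4]{Ros}. Hence
$|\sum\Lambda(f)\chi(f)|\le rq^{\ell/2}$. Proper prime powers contribute at most
$\sum_{d\le\ell/2}q^d\le2q^{\ell/2}$ to either sum.
\end{proof}

\begin{lem}\label{lem:ramanujan}
If $\deg D=r\ge1$ and $\gcd(a,D)=1$, then
\[
 \Bigl|\E_{u\in(A/DA)^*}e(au/D)\Bigr|\le2q^{-r/2}.
\]
\end{lem}

\begin{proof}
By M\"obius inversion the average is $\mu(D)/\varphi(D)$. We have
$\varphi(P^v)\ge|P|^{v/2}$ if $|P|\ge4$, and
$\varphi(P^v)\ge2^{-1/2}|P|^{v/2}$ if $|P|=2$. At most two primes are of the
second kind.
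\end{proof}

\section{Counting solutions to congruences}

\subsection{Sums of inverses of primes}
Let $\cP$ be a set of primes not dividing $D$. We write $J_{D,k}(\cP)$ for the
number of solutions to
\[
 \ov{x_1}+\dots+\ov{x_k}\equiv\ov{x_{k+1}}+\dots+\ov{x_{2k}}\pmod D,
 \qquad x_i\in\cP .
\]
The following is an analogue of a bound in \cite{BouGar}. For fixed $k$, a
version over $\F_q[T]$ is due to Bagshaw and Kerr \cite{BagKer}.

\begin{lem}\label{lem:energy}
Let $\deg D=r\ge1$, and suppose that all primes in $\cP$ have degree $\ell$.
For every $k\ge1$,
\[
 J_{D,k}(\cP)\le(2k\,\#\cP)^k\max\bigl\{1,\ q^{(2k-1)\ell-r+1}\bigr\}.
\]
\end{lem}

\begin{proof}
For $f\in K$, let $N(f)$ be the number of representations
$f=1/x_1+\dots+1/x_k$ with $x_i\in\cP$. By the uniqueness of partial fractions,
a sum of $2k$ such reciprocals vanishes only if each prime occurs an even number
of times. There are at most $(2k)^k$ ways of pairing $2k$ indices, so
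\[
 \sum_fN(f)^2\le(2k\,\#\cP)^k .
\]

Each $f$ with $N(f)>0$ satisfies $|f|\le q^{-\ell}$. It has a denominator of
degree $k\ell$ coprime to $D$, and so defines a residue class modulo $D$. If two
different such functions $f,g$ define the same class, then
$|f-g|\ge q^{r-2k\ell}$. Within a class, $f$ is therefore determined by its
coefficients of $T^j$ for $r-2k\ell\le j\le-\ell$. So each class contains at
most $\max\{1,q^{(2k-1)\ell-r+1}\}$ of these functions. The result follows on
applying the Cauchy--Schwarz inequality in each class.
\end{proof}

\subsection{Units satisfying the local conditions}
For a non-zero multiple $L$ of $M$, put
\[
 \Omega_L=\{u\in(A/LA)^*:\ \tau_P(u/L)=\epsilon_P\text{ for all }P\mid L\}.
\]

\begin{lem}\label{lem:density}
We have $\#\Omega_L\ge3^{-\omega(L)}\varphi(L)$.
\end{lem}

\begin{proof}
Let $P^v$ exactly divide $L$. The condition at $P$ depends only on $u$ modulo
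$P^v$. By the Chinese remainder theorem, it suffices to show that it holds for
at least a third of the units modulo $P^v$.

If $v\ge2$, then $P/L$ has a pole at $P$. By Lemma~\ref{lem:tau}, the condition
holds for exactly half of the lifts of each class modulo $P$.

If $v=1$, then $u\mapsto\tau_P(u/L)$ is a non-zero additive map on $A/PA$. When
$\epsilon_P=1$, the condition therefore holds for $|P|/2$ of the $|P|-1$ units.
When $\epsilon_P=0$, it holds for $|P|/2-1$ of them. In this last case
$P\nmid M$, so $|P|\ge4$ and the proportion is at least $1/3$.
\end{proof}

\section{Proofs of main results}

We treat the results in the order in which they were stated. The proofs of
Theorems~\ref{thm:criterion} and~\ref{thm:bilinear} do not depend on the three
proofs that precede them.

\subsection{Proof of Theorem~\ref{thm:main}}
Put $L=MF$, $N=\deg L=n+2$ and $w=\omega(L)$. Let
\[
 t=\Bigl\lceil\frac{2w+3}{\log_2q}\Bigr\rceil,
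 \qquad\text{so that}\qquad q^t>6\cdot3^w .
\]
Let $m$ be the least odd integer with $m\ge\max\{33,(N/t)^{1/4}\}$, and set
\[
 s=4m^2t,\qquad \ell_1=sm,\qquad\ell_2=s(m+1),\qquad\ell_3=s(m+2).
\]
Then $N\le sm^2$. As $t\le2w+3\le5N$, we have
\begin{equation}\label{eq:total}
 \ell_1+\ell_2+\ell_3\ll m^3t\ll t+N^{3/4}t^{1/4}\ll N^{3/4}t^{1/4}.
\end{equation}
We also have
\begin{equation}\label{eq:size}
 q^2(8sm^2)^{2m}\le q^{s/2}.
\end{equation}
Indeed, since $q\ge2$ and $8sm^2=32m^4t$, it is enough that
\[
 1/m+5+4\log_2m+\log_2t\le mt .
\]
The first three terms sum to at most $m$ because $m\ge33$, and the last is at
most $m(t-1)$. In particular, \eqref{eq:size} gives $8N\le q^{s/2}$.

Let $\cP_i$ be the set of primes of degree $\ell_i$ that do not divide $L$. By
Lemma~\ref{lem:primes},
\[
 \ell_i\,\#\cP_i\ge q^{\ell_i}-2q^{\ell_i/2}-N\ge q^{\ell_i}/2 .
\]
Below, $\E$ without a subscript is the average over
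$(h_1,h_2,h_3)\in\cP_1\times\cP_2\times\cP_3$, and $h=h_1h_2h_3$. The three
primes are distinct because their degrees are.

\smallskip
\emph{Step 1: a uniform bilinear bound.}
Let $i\ne j$. Suppose that $D$ has degree $r$ with $2s\le r\le2sm^2$, that no
prime in $\cP_i\cup\cP_j$ divides $D$, and that $\gcd(b,D)=1$. We claim that
\begin{equation}\label{eq:uniform}
 \Bigl|\E_{x\in\cP_i}\E_{y\in\cP_j}e\bigl(b\,\ov{xy}/D\bigr)\Bigr|\le q^{-t}.
\end{equation}
In the notation of Theorem~\ref{thm:bilinear}, we have $k_i,k_j\le m$ and
$4k_i\ell_i,4k_j\ell_j\le8sm^2$.

Suppose that $\delta_i+\delta_j<s$. The multiples of $\ell_i$ and $\ell_j$
nearest to $r/2$ are then multiples of $s$ that differ by less than $s$, so
they are equal. The integers $m,m+1,m+2$ are pairwise coprime, so this common
multiple is either $0$ or at least $sm(m+1)$. But $s\le r/2\le sm^2$, so in
either case its distance from $r/2$ is at least $s$, a contradiction.

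Hence $\delta_i+\delta_j\ge s$. The left side of \eqref{eq:uniform} is at most
$1$, so by Theorem~\ref{thm:bilinear} and \eqref{eq:size} its $2m^2$-th power is
at most $q^{-s/2}=q^{-2m^2t}$. This proves the claim.

\smallskip
\emph{Step 2: detecting the local conditions.}
For $P\mid Lh$ put
\[
 \sigma_P=(-1)^{\tau_P(1/(Lh))+\epsilon_P},\qquad\text{and let}\qquad
 I=\prod_{P\mid L}\frac{1+\sigma_P}2 .
\]
By Theorem~\ref{thm:criterion}, it suffices to find a triple for which every
$\sigma_P$ equals $1$. By \eqref{eq:inverse}, $I$ is the indicator function of
the event $\ov h\in\Omega_L$.

Exactly two of the $\epsilon_P$ are non-zero, so \eqref{eq:residue} gives
$\prod_{P\mid Lh}\sigma_P=1$. When $I=1$, the number of minus signs among
$\sigma_{h_1},\sigma_{h_2},\sigma_{h_3}$ is therefore $0$ or $2$. Hence the
proportion of triples for which every $\sigma_P$ equals $1$ is exactly
\begin{equation}\label{eq:detect}
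 \tfrac14\,\E\bigl(I\,(1+\sigma_{h_1}+\sigma_{h_2}+\sigma_{h_3})\bigr).
\end{equation}
By \eqref{eq:char}, for $u\in(A/LA)^*$ we have
\begin{equation}\label{eq:expand}
 \mathbf 1_{\Omega_L}(u)
 =\prod_{P\mid L}\frac{1+(-1)^{\epsilon_P}e\bigl(u\,(1/L)_P\bigr)}2
 =2^{-w}\sum_{\nu=1}^{2^w}\pm\,e(c_\nu u/L),
\end{equation}
where the signs and the polynomials $c_\nu$ do not depend on $u$.

\smallskip
\emph{Step 3: the main term.}
We claim that, for every $c\in A$,
\begin{equation}\label{eq:equi}
 \Bigl|\E e\bigl(c\ov h/L\bigr)-\E_{u\in(A/LA)^*}e(cu/L)\Bigr|\le3q^{-t}.
\end{equation}
Write $c/L=b/D$ in lowest terms, and let $r=\deg D\le N$. The case $r=0$ is
trivial. Otherwise, the second average is unchanged if we take it over
$(A/DA)^*$.

If $r\ge2s$, we fix $h_3$ and apply \eqref{eq:uniform} to $h_1,h_2$. This bounds
the first average by $q^{-t}$. The second is at most $2q^{-s}$ in absolute
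value, by Lemma~\ref{lem:ramanujan}.

If $1\le r<2s$, we expand the function $u\mapsto e(b\ov u/D)$ in Dirichlet
characters modulo $D$. There are at most $q^r$ coefficients, each of absolute
value at most $1$. The coefficient of the principal character is the second
average in \eqref{eq:equi}. For any other character, Lemma~\ref{lem:primes}
gives
\[
 |\E\chi(h)|\le\Bigl|\E_{h_1\in\cP_1}\chi(h_1)\Bigr|
 \le2q^{-\ell_1}\bigl((r+2)q^{\ell_1/2}+N\bigr)\le8Nq^{-\ell_1/2}.
\]
So the left side of \eqref{eq:equi} is at most $q^{2s+s/2-sm/2}\le q^{-t}$. This
proves the claim.

From \eqref{eq:expand}, \eqref{eq:equi} and Lemma~\ref{lem:density} we obtain
\begin{equation}\label{eq:mainterm}
 \E I\ge3^{-w}-3q^{-t}.
\end{equation}

\smallskip
\emph{Step 4: the conditions at the new primes.}
Let $\{i,j,k\}=\{1,2,3\}$. Fix $c\in A$ and $h_k\in\cP_k$. We have
$(1/(Lh_k))_{h_k}=g/h_k$ for some $g\in A$ not divisible by $h_k$. Choose
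$c^*\in A$ with $c^*h_k\equiv c\pmod L$. By \eqref{eq:inverse} and
\eqref{eq:char},
\[
 e\bigl(c\ov h/L\bigr)\,\sigma_{h_k}
 =e\Bigl(\ov{h_ih_j}\Bigl(\frac{c^*}L+\frac g{h_k}\Bigr)\Bigr),
\]
where the inverse on the right is taken modulo $Lh_k$. The fraction in the inner
brackets does not depend on $h_i$ or $h_j$. Its reduced denominator $D$ is a
multiple of $h_k$ and a divisor of $Lh_k$. Thus no prime in $\cP_i\cup\cP_j$
divides $D$, and
\[
 2s\le\ell_k\le\deg D\le sm^2+s(m+2)\le2sm^2 .
\]
So \eqref{eq:uniform} applies to the average over $h_i$ and $h_j$. Averaging over
$h_k$ and using \eqref{eq:expand}, we get
\begin{equation}\label{eq:twisted}
 |\E(I\sigma_{h_k})|\le q^{-t}.
\end{equation}

\smallskip
By \eqref{eq:mainterm} and \eqref{eq:twisted}, the proportion \eqref{eq:detect}
is at least $(3^{-w}-6q^{-t})/4>0$. So a suitable triple exists. Since
$t\ll1+\omega(F)/\log q$, the bound \eqref{eq:total} gives \eqref{eq:main}.

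Finally, there are at most $2n^{1/2}$ primes of degree at most
$\frac12\log_qn$, and $F$ has at most $2n/\log_qn$ prime factors of larger
degree. Hence $1+\omega(F)/\log q\ll n/\log n$, which gives the bound for
$\Delta_q(n)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $q=2$, $d=\lceil\log_2n\rceil$ and $w=\lfloor n/(2d)\rfloor$. We take $n$
large enough that $d,w\ge4$. By Lemma~\ref{lem:primes} there are at least
$2^d/(2d)\ge w$ primes of degree $d$. Let $B$ be a product of $w$ of them, so
that $\deg B\le n/2$. For each $u\in(A/BA)^*$ choose a representative $U_u$ of
degree $n-\deg B$, and put $F_u=BU_u$.

Fix $H\ne0$ with $\deg H\le w/2$. At least $3w/4$ primes $P\mid B$ do not divide
$H$. If $F_uH$ is a linear continuant, then the converse part of
Theorem~\ref{thm:criterion} shows that, for each of these primes,
\[
 \tau_P\Bigl(\frac{\ov u}{MBH}\Bigr)=\tau_P\Bigl(\frac1{MF_uH}\Bigr)=0 .
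\]
Here $\ov u$ is the inverse modulo $B$, and the first equality holds because the
two functions differ by one with no pole at $P$. The pole of $1/(MBH)$ at $P$ is
simple. By Lemma~\ref{lem:tau}, the condition thus confines $\ov u$ to a
subgroup of index two in $A/PA$, which contains fewer than half of the units.
So $F_uH$ is a linear continuant for a proportion less than $2^{-3w/4}$ of the
classes $u$.

There are fewer than $2^{w/2+1}$ choices of $H$, and $2^{w/2+1-3w/4}\le1$. Hence
some $u$ is not covered by any $H$. For this $u$ we have $\Delta(F_u)>w/2$, and
$w/2\ge n/(5\log_2n)$ for large $n$. \qed

\subsection{Proof of Corollary~\ref{cor:matrix}}
Let $\Phi=Fh_1h_2h_3$ be given by Theorem~\ref{thm:main}, and put
$N=\deg\Phi$. After making each $Q_i$ monic, the recurrence \eqref{eq:rec} takes
the form
\[
 Q_i=(T-b_i)Q_{i-1}-c_iQ_{i-2},\qquad b_i\in\F_q,\quad c_i\in\F_q^*,
\]
with $Q_N=\Phi$. So $\Phi$ is the characteristic polynomial of the tridiagonal
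matrix with diagonal $b_1,\dots,b_N$, superdiagonal $1,\dots,1$ and subdiagonal
$c_2,\dots,c_N$. The first basis vector is cyclic for this matrix, so the
corresponding $A$-module is $A/\Phi A$. This has a submodule isomorphic to
$A/FA$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}
Fix $c\in\F_q$ with $\Tr c=1$. Since $c/M=c/T+c/(T+1)$, we have
$\tau_P(c/M)=\epsilon_P$ for all $P$. For $\beta\in K$ define
\[
 R(\beta)=(M\beta)'+\beta^2+c^2 .
\]
As $(M^2)'=0$, for every $\eta\in K$ we have
\begin{equation}\label{eq:riccati}
 R(M\eta)=M^2\bigl(\cC\eta+\eta+c/M\bigr)^2 .
\end{equation}
By Lemma~\ref{lem:tau}, the map $\tau_T$ takes the value $1$ on the expression
in brackets. So $R$ has no zero in $K$. Moreover, for $a,b\in A$ with $b\ne0$,
\[
 b^2R(a/b)=(Mab)'+a^2+c^2b^2\in A .
\]
These two facts give
\begin{equation}\label{eq:liouville}
 |R(a/b)|\ge|b|^{-2}.
\end{equation}

Now assume \eqref{eq:criterion}. Lemma~\ref{lem:solve} then applies to
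$\xi=c/M+1/(M\Phi)$ with $W=M\Phi$. Let $\eta$ be the resulting solution, and put
$\alpha=M\eta$. Then $\Phi\alpha\in A$, and \eqref{eq:riccati} gives
\[
 R(\alpha)=\Phi^{-2}.
\]
By \eqref{eq:liouville}, no denominator of $\alpha$ has smaller degree than
$\Phi$. So $\Phi$ is the reduced denominator of $\alpha$.

Write $\alpha=[a_0;a_1,\dots,a_N]$, and let $0\le i<N$. Since $|Q_i|<|\Phi|$, the
bound \eqref{eq:liouville} gives $|R(\beta_i)|\ge|Q_i|^{-2}>|R(\alpha)|$. Put
$\gamma=\alpha-\beta_i$, so that $|\gamma|<1$. Using $|f'|\le|f|/q$ and
\eqref{eq:approx}, we find that
\[
 |Q_i|^{-2}\le|R(\alpha)-R(\beta_i)|=|(M\gamma)'+\gamma^2|
 \le q|\gamma|=q\,|a_{i+1}|^{-1}|Q_i|^{-2}.
\]
Hence $\deg a_{i+1}=1$, and $\Phi$ is a linear continuant.

For the converse, let $q=2$, so that $c=1$. Suppose that $\Phi=Q_N$ with
$a_1,\dots,a_N\in\{T,T+1\}$. Both possible values of $a_i$ satisfy
$(Ma_i)'=a_i^2$. It follows from \eqref{eq:rec} that
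\[
 (MQ_{i-1}Q_i)'+Q_{i-1}^2+Q_i^2
\]
does not depend on $i$, and at $i=0$ it equals $1$. Thus
$R(Q_{N-1}/\Phi)=\Phi^{-2}$. By \eqref{eq:riccati}, the function
$\eta=Q_{N-1}/(M\Phi)$ satisfies
\[
 \cC\eta+\eta=\frac1M+\frac1{M\Phi}.
\]
Applying $\tau_P$ and using Lemma~\ref{lem:tau} gives \eqref{eq:criterion}. \qed

\subsection{Proof of Theorem~\ref{thm:bilinear}}
Let $S$ be the average to be bounded. For $\lambda\in A/DA$, let
$\nu_i(\lambda)$ be the proportion of $k_i$-tuples from $\cP_i$ whose inverses
sum to $\lambda$. Put
\[
 \rho_i=\sum_\lambda\nu_i(\lambda)^2=(\#\cP_i)^{-2k_i}J_{D,k_i}(\cP_i).
\]
By H\"older's inequality there are signs $\theta_x=\pm1$ such that
\[
 |S|^{k_2}\le\E_{x\in\cP_1}\Bigl|\E_{y\in\cP_2}e(a\,\ov{xy}/D)\Bigr|^{k_2}
 =\sum_\lambda\nu_2(\lambda)\E_{x\in\cP_1}\theta_x\,e(a\lambda\ov x/D).
\]
Since $\nu_2$ is a probability measure, a second application gives
\[
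 |S|^{k_1k_2}\le\sum_\lambda\nu_2(\lambda)
 \Bigl|\E_{x\in\cP_1}\theta_x\,e(a\lambda\ov x/D)\Bigr|^{k_1}.
\]
We now use the Cauchy--Schwarz inequality, expand the power, and sum over
$\lambda$ by orthogonality. As $\gcd(a,D)=1$, this yields
\begin{equation}\label{eq:holder}
 |S|^{2k_1k_2}\le\rho_2\sum_\lambda
 \Bigl|\E_{x\in\cP_1}\theta_x\,e(a\lambda\ov x/D)\Bigr|^{2k_1}
 \le q^r\rho_1\rho_2 .
\end{equation}
By the choice of $k_i$ we have $(k_i-1)\ell_i<r/2\le k_i\ell_i$. Hence
Lemma~\ref{lem:energy} and the lower bound on $\#\cP_i$ give
\[
 q^{r/2}\rho_i\le q\,(4k_i\ell_i)^{k_i}
 \max\bigl\{q^{r/2-k_i\ell_i},\ q^{(k_i-1)\ell_i-r/2}\bigr\}
 =(4k_i\ell_i)^{k_i}q^{1-\delta_i}.
\]
Inserting this in \eqref{eq:holder} proves the theorem. \qed

\appendix
\section{Notation guide}\label{app:notation}

\begin{center}
\begin{tabular}{p{2.8cm}p{8.6cm}}
\hline
$q$ & a power of $2$\\
$A$, $K$, $M$ & $\F_q[T]$, $\F_q(T)$ and $T^2+T$\\
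$\omega$, $\mu$, $\varphi$ & the number of distinct prime factors, and the
M\"obius and Euler functions on $A$\\
$\beta_i$, $Q_i$ & the convergents of a continued fraction and their
denominators\\
$\Delta(F)$ & the least degree of $H\ne0$ for which $FH$ is a linear
continuant\\
$\Delta_q(n)$ & the maximum of $\Delta(F)$ over $\deg F=n$\\
\hline
$e(f)$ & the additive character $(-1)^{\Tr[f]_{-1}}$\\
$f_P$, $\tau_P(f)$ & the $P$-part of $f$, and $\Tr[f_P]_{-1}$\\
$\epsilon_P$ & $1$ if $P\in\{T,T+1\}$, and $0$ otherwise\\
$\cC$ & the Cartier operator, $(\cC f)^2=f'$\\
\hline
$J_{D,k}(\cP)$ & the number of pairs of $k$-tuples from $\cP$ whose sums of
inverses agree modulo $D$\\
$\Omega_L$ & the set of units $u$ modulo $L$ with $\tau_P(u/L)=\epsilon_P$ for
all $P\mid L$\\
\hline
\end{tabular}
\end{center}

\end{document}
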